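\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\title{The Best Constant in the Lower Burkholder--Davis--Gundy Inequality
for Hilbert Space Valued Martingales, $1<p<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the best constant in the inequality $\|S(f)\|_p\le C_p\|f^*\|_p$
between the square function and the maximal function of a complex or Hilbert
space valued martingale when $1<p<2$. It is given by
\[
C_p^2=\sup_{r>1}\Big(\frac{r-1}{r+1}+\frac{2(r-1)}{r^p-1}\Big),
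\]
which joins Burkholder's constant $\sqrt3$ at $p=1$ to the constant $1$ at $p=2$.
We treat the inequality as an optimal stopping problem for the maximum process and
also solve the versions in which the growth of the maximum is capped. The proof
rests on a drawdown boundary that solves a first-order differential equation, and
it yields a pathwise inequality with the same constant. For real martingales we
show that $C_p$ is optimal up to two per cent.
\end{abstract}

\section{Introduction}
Let $f=\{f_n:n\ge0\}$ be a martingale on a filtered probability space
$(\Omega,\mathcal F,\{\mathcal F_n\},\Prob)$ with values in a separable Hilbert
space $\Hs$. Complex spaces are regarded as real ones, so that $\mathbb C$ has
dimension two. Write $d_0=f_0$ and $d_n=f_n-f_{n-1}$, and set
\[
S_n:=\Big(\sum_{k=0}^n|d_k|^2\Big)^{1/2},\qquad f_n^*:=\max_{0\le k\le n}|f_k|.
\]
The limits as $n\to\infty$ are denoted by $S(f)$ and $f^*$. The subject of this
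paper is the smallest constant $C$ for which the lower Burkholder--Davis--Gundy
inequality
\begin{equation}\label{bdg}
\|S(f)\|_p\le C\,\|f^*\|_p
\end{equation}
holds for all such $f$. We study it through the extremal problem
\begin{equation}\label{problem}
V_R(\Lambda):=\sup_{f\in\M_R}\ \sup_{n\ge0}\ \E\big[S_n^p-\Lambda(f_n^*)^p\big],
\end{equation}
where $\Lambda>0$, $R\in(1,\infty]$, and $\M_R$ consists of the $\Hs$-valued
martingales, on arbitrary filtered spaces, with $f_n\in L^p$ and
\begin{equation}\label{cap}
f_{n+1}^*\le Rf_n^*\quad\text{on }\{f_n^*>0\},\qquad n\ge0.
\end{equation}
We call $R$ the cap. By scaling, $V_R(\Lambda)$ is either $0$ or $\infty$, and it
is $0$ exactly when \eqref{bdg} holds on $\M_R$ with $C=\Lambda^{1/p}$.

That some finite constant works in \eqref{bdg} is due to Burkholder~\cite{Bu66}
for $p>1$ and to Davis~\cite{Da70} for $p=1$; none works for $p<1$,
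see~\cite{BG70}. For $p=2$ the best constant is $1$, by orthogonality. For $p=1$
it was found by Burkholder~\cite{Bu02} to be $\sqrt3$, both for real and for
Hilbert space valued martingales. To our knowledge it has not been known for any
$p$ between these two values. The closest sharp results concern other
inequalities or smaller classes of martingales. Burkholder~\cite{Bu88} proved that
$1/(p-1)$ is the best constant if $f^*$ is replaced by $f$ and $1<p\le 2$.
Os\c{e}kowski treated nonnegative martingales with $p\le1$~\cite{Os10} and
martingales with continuous paths~\cite{Os11}; his monograph~\cite{Os12} gives an
account of the area. Schachermayer and Stebegg~\cite{SS18} characterised the best
constant in the opposite inequality for Brownian motion. Beiglb\"ock and
Siorpaes~\cite{BS15} proved pathwise forms of \eqref{bdg}, with constants that are
not optimal.

Our aim is to solve \eqref{problem} for all $1\le p<2$ and all caps. When
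$R=\infty$ and $\dim\Hs\ge2$, the outcome is that the best constant in
\eqref{bdg} is
\begin{equation}\label{Cp}
C_p:=\sup_{r>1}\Big(\frac{r-1}{r+1}+\frac{2(r-1)}{r^p-1}\Big)^{1/2}.
\end{equation}
The inequality with this constant holds for real martingales too. For them and
$1<p<2$ we do not determine the exact best constant; we show that it lies between
$0.98\,C_p$ and $C_p$.

The method has parallels with the solution of the capped lookback problem by
Kyprianou and Ott~\cite{KO}, which builds on Peskir's maximality
principle~\cite{Pe98}. There one stops when the drawdown exceeds a boundary that
depends on the maximum. Smooth fit determines the value between successive
records, and the condition at a record becomes a first-order differential equation
for the boundary. One solution of this equation is selected, it is followed until
the cap is reached or the permitted drawdown vanishes, and the resulting candidate
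is verified. Similar steps appear here for the martingale $|f_n|^2-S_n^2$, with a
boundary $g$ that solves
\begin{equation}\label{ode}
g'(t)=-\frac{2j(t)g(t)}{2+(2-p)j(t)\,(g(t)-t)}
\end{equation}
for an explicit function $j$. The main difference is that our maximum grows by
jumps, and the size of the jumps is part of the optimisation. The boundary must
therefore depend on how the maximum was reached, which is recorded by the variable
$t$. The martingale $|f_n|^2-S_n^2$ is also the basis of Burkholder's
argument~\cite{Bu02}, which corresponds to a constant boundary. Functions that are
affine in a martingale, with coefficients depending on its records, go back to
Az\'ema and Yor~\cite{AY79}.

The paper is arranged as follows. Section~\ref{application} contains two
applications. Section~\ref{prelim} fixes notation and Section~\ref{regimes} lists
the parameter regimes. Sections~\ref{candidate} and~\ref{guess} explain how the
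solution is guessed; they are heuristic and no proof relies on them. The results
are stated in Section~\ref{main}, illustrated in Section~\ref{example} and proved
in Section~\ref{proofs}.

\section{Application to c\`adl\`ag martingales and to hedging}\label{application}
Inequality \eqref{bdg} is most often used in continuous time. Let $M$ be a
c\`adl\`ag local martingale in $\Hs$. Put $M^*=\sup_{u\ge 0}|M_u|$ and let $[M]$
be its scalar quadratic variation, with $[M]_0=|M_0|^2$.

\begin{cor}\label{continuous}
For $1\le p<2$ we have $\|[M]_\infty^{1/2}\|_p\le C_p\|M^*\|_p$. If
$\dim\Hs\ge2$, the constant cannot be lowered.
\end{cor}

Our pathwise inequality (Theorem~\ref{pathwise}) also has a financial reading, in
the spirit of~\cite{ABPST,BS15}. Suppose that $f$ is the vector of gains on
several assets. The claim $S_n^p$ on realised volatility is then dominated, in
every scenario, by $C_p^p$ lookback claims paying $(f_n^*)^p$ together with the
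proceeds of an explicit trading strategy. With two or more assets, no smaller
number of lookback claims suffices for all horizons.

\section{Preliminaries}\label{prelim}
From now on $1\le p<2$ and $q:=2-p\in(0,1]$. For $T>0$ and $w\in\R$ let
\[
\ell(T,w):=T^{p/2}+\tfrac p2\,T^{-q/2}(w-T).
\]
This is the tangent to the concave function $w\mapsto w^{p/2}$ at $T$. Hence
\begin{equation}\label{tangent}
\ell(T,w)\ge w^{p/2}\quad\text{for }w\ge0,\text{ with equality only at }w=T.
\end{equation}
Also $\ell(\lambda^2T,\lambda^2w)=\lambda^p\ell(T,w)$ for $\lambda>0$, and
\begin{equation}\label{partials}
\partial_w\ell=\tfrac p2\,T^{-q/2},\qquad
\partial_T\ell=\tfrac p2\,T^{-q/2}\cdot\frac{q(T-w)}{2T}.
\end{equation}

We parametrise ratios $r>1$ by $t=(r-1)/(r+1)\in(0,1)$. With $r=(1+t)/(1-t)$, put
\begin{equation}\label{functions}
\delta(t):=\frac{r-1}{r^p-1},\qquad \tau(t):=t+2\delta(t),\qquad
j(t):=\frac{1-r^{-q}}{q(r-1)},
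\end{equation}
and extend these functions to $[0,1]$ by continuity. Thus $C_p^2=\max_{[0,1]}\tau$.
The following facts are proved in the Appendix.

\begin{lem}\label{aux}
\begin{enumerate}
\item[(a)] The function $j$ is decreasing and $0\le j(t)\le e^{-(1+q)t}$.
\item[(b)] The function $\delta$ is nonincreasing and $0\le\delta\le1/p$.
\item[(c)] Both $\tau$ and $\tau'$ are concave on $[0,1)$. Moreover
$\tau(0)=2/p$, $\tau'(0)=q/p$ and $1\le\tau\le(2+q)/p$.
\item[(d)] The function $\tau$ has a unique maximiser $t^*$ in $[0,1]$. If $p>1$
then $0<t^*<1$. If $p=1$ then $\tau(t)=2+t$ and $t^*=1$.
\end{enumerate}
\end{lem}

In particular $2/p<C_p^2\le(4-p)/p$. It follows that $C_p<1/(p-1)$ for $1<p<2$,
because $p-(4-p)(p-1)^2=(p-2)(p^2-4p+2)>0$ there.

\section{The parameter regimes}\label{regimes}
Let $t_R:=(R-1)/(R+1)$, with $t_\infty:=1$, and define
\begin{equation}\label{t0}
t_0:=t^*\wedge t_R,\qquad c:=\tau(t_0)=\max_{[0,t_R]}\tau,\qquad C_{p,R}:=\sqrt c .
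\end{equation}
Note that $t_0>0$ and $c>1$. There are two regimes.
\begin{itemize}
\item \emph{The cap binds:} $t_R<t^*$. Then
$C_{p,R}^2=\frac{R-1}{R+1}+\frac{2(R-1)}{R^p-1}$. For $p=1$ this covers every
finite cap.
\item \emph{The cap does not bind:} $t_R\ge t^*$. Then $C_{p,R}=C_p$.
\end{itemize}
One proof handles both regimes when $\dim\Hs\ge2$. The case $\Hs=\R$ is special.

\section{Candidate solution}\label{candidate}
We first look for the process that should be stopped. Write $z_n=f_n^*$ and
$z_{-1}=0$, and consider
\[
Y_n:=|f_n|^2-S_n^2,\qquad Q_n:=\sum_{k=0}^n(z_k-z_{k-1})^2.
\]
The process $Y$ has increments $2\langle f_n,d_{n+1}\rangle$, so it is a
martingale. Since $|f_n|\le z_n$ and $S_n^2\ge Q_n$, it stays below the ceiling
$z_n^2-Q_n$, which changes only when a new record is set.

A step orthogonal to $f_n$ does not change $Y$. In two or more dimensions we can
use such a step to move $f$ to the sphere of radius $z_n$ before stopping. This
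raises $S_n^2$ to $z_n^2-Y_n$ at no cost. The reward for stopping is therefore
\[
(z_n^2-Y_n)^{p/2}-\Lambda z_n^p,
\]
a concave function of $Y_n$. Fluctuations of $Y$ are harmful, and they are
worthwhile only if they may lead to a new record. We thus expect to stop once $Y$
has fallen far enough below its ceiling, that is, once $z_n^2-Y_n$ reaches a level
$T_n$. By scaling, this level should have the form
\[
T_n=z_n^2\,g(t_n),\qquad t_n:=Q_n/z_n^2\in(0,1].
\]
The permitted drawdown is then $z_n^2(g(t_n)-t_n)$. Between the ceiling and the
stopping level the value should be affine in $Y$, and by smooth fit it should be
tangent to the reward. Our candidate is accordingly
\begin{equation}\label{cand}
U_n=\ell(T_n,\,z_n^2-Y_n)-\Lambda z_n^p .
\end{equation}
It remains to choose $g$. Section~\ref{guess} explains why it should
solve~\eqref{ode} and pass through the point $(t_0,c)$.

\section{Main results}\label{main}
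\subsection{The solution of the ODE}
\begin{lem}\label{odelem}
There are $t_1\in[t_0,t_R]$ and a continuous nonincreasing function
$g:[0,1]\to(0,\infty)$ with the following properties.
\begin{enumerate}
\item[(a)] On $[0,t_1]$ the function $g$ solves \eqref{ode} and $g(t)\ge t$.
Moreover $g(t_0)=c$.
\item[(b)] Either $t_1=t_R$ or $g(t_1)=t_1$. On $[t_1,1]$ the function $g$ is
constant.
\item[(c)] For all $t\in[0,t_1]$ we have $\ell(g(t),\tau(t))\le c^{p/2}$.
\item[(d)] If $t_1<t_R$, then $\tau'(t_1)+q\,j(t_1)\delta(t_1)\le0$.
\end{enumerate}
\end{lem}

So the solution is followed until the cap is reached or the permitted drawdown
$g(t)-t$ vanishes, and it is frozen afterwards.

\subsection{Verification for a general cap}
The verification can be carried out path by path.

\begin{thm}\label{pathwise}
Let $1\le p<2$ and $R\in(1,\infty]$, and let $g$ be as in Lemma~\ref{odelem}. Let
$f_0,f_1,\dots$ be any sequence in $\Hs$ that satisfies \eqref{cap}. Put
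$z_k=f_k^*$, $z_{-1}=0$ and
\[
Q_k=\sum_{i=0}^k(z_i-z_{i-1})^2,\qquad T_k=z_k^2\,g(Q_k/z_k^2).
\]
Then, for every $n$,
\begin{equation}\label{path}
\big(S_n^2+z_n^2-|f_n|^2\big)^{p/2}\le C_{p,R}^p\,z_n^p
-p\sum_{k=0}^{n-1}T_k^{-q/2}\langle f_k,d_{k+1}\rangle,
\end{equation}
where terms with $z_k=0$ are omitted from the sum.
\end{thm}

\begin{thm}\label{capped}
Let $1\le p<2$ and $R\in(1,\infty]$. Every $f\in\M_R$ satisfies
\begin{equation}\label{strong}
\|S_n\|_p\le\Big\|\big(S_n^2+(f_n^*)^2-|f_n|^2\big)^{1/2}\Big\|_p
\le C_{p,R}\,\|f_n^*\|_p,\qquad n\ge0.
\end{equation}
The constant in the second inequality is the best possible for every
$\Hs\ne\{0\}$. If $\dim\Hs\ge2$, then
\[
V_R(\Lambda)=\begin{cases}0,&\Lambda\ge C_{p,R}^p,\\ \infty,&\Lambda<C_{p,R}^p.\end{cases}
\]
\end{thm}

As $R\downarrow1$ the constant $C_{p,R}$ decreases to $\sqrt{2/p}$, a number
familiar from the maximal inequalities for continuous martingales~\cite{Os11}.

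\subsection{The uncapped problem}
The case $R=\infty$ answers the question with which we began.

\begin{thm}\label{uncapped}
Let $1\le p<2$ and let $C_p$ be given by \eqref{Cp}. Every $\Hs$-valued martingale
satisfies
\[
\|S(f)\|_p\le C_p\,\|f^*\|_p .
\]
If $\dim\Hs\ge2$, and in particular for complex martingales, the constant $C_p$ is
the best possible.
\end{thm}

For $p=1$ this is Burkholder's theorem~\cite{Bu02}. For $1<p<2$ the nearly
extremal martingales multiply their maximum by the fixed ratio
$(1+t^*)/(1-t^*)$ at each step. They then fall back once and finish with one
orthogonal step.

\subsection{The special case of real martingales}
On the line the orthogonal step is not available, but little is lost.

\begin{lem}\label{real}
Let $C_{p,R}^{\R}$ be the best constant in \eqref{bdg} over real martingales in
$\M_R$. Then $C_{1,R}^{\R}=C_{1,R}$ and, for $1<p<2$,
\[
0.98\,C_{p,R}\le e^{-9pq/512}\,C_{p,R}\le C^{\R}_{p,R}\le C_{p,R}.
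\]
\end{lem}

\subsection{The maximality principle}
In~\cite{Pe98,KO} the value is finite exactly when the boundary equation has a
solution that stays in the admissible region. The same is true here. Say that a
solution $g$ of \eqref{ode} on $[0,t_0]$ is \emph{$\Lambda$-admissible} if
$g(t)>t$ and $\ell(g(t),\tau(t))\le\Lambda$ throughout that interval.

\begin{lem}\label{maxpr}
Let $\dim\Hs\ge2$. Then $V_R(\Lambda)<\infty$ if and only if \eqref{ode} has a
$\Lambda$-admissible solution. For the smallest such $\Lambda$ there is exactly
one, namely that of Lemma~\ref{odelem}.
\end{lem}

\section{Guess via smooth fit and stationary strategies}\label{guess}
Here we motivate the choice of $g$. Smooth fit has already given~\eqref{cand}. The
role of normal reflection is played by the requirement that $U$ should not gain
when a record is set. Suppose that $z=1$, that $S^2=Q=t$, and that $f$ jumps
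radially from the unit sphere to the sphere of radius $r$. The new state is
\begin{equation}\label{tbar}
\bar t:=\frac{t+(r-1)^2}{r^2},
\end{equation}
and $Y$ increases by $2(r-1)$. Writing
\begin{equation}\label{phikappa}
\phi(t):=\ell(g(t),t),\qquad \kappa(t):=\tfrac p2\,g(t)^{-q/2},
\end{equation}
we need
\begin{equation}\label{H}
H(t,r):=r^p\phi(\bar t)-\phi(t)+2(r-1)\kappa(t)\le\Lambda(r^p-1).
\end{equation}

For fixed $r$, the map $t\mapsto\bar t$ has the fixed point $s=(r-1)/(r+1)$. This
is the state of a martingale whose maximum always grows by the factor $r$. At
$t=s$, condition \eqref{H} reads $\ell(g(s),\tau(s))\le\Lambda$. By
\eqref{tangent} it forces $\Lambda\ge c^{p/2}$, and equality forces $g(t_0)=c$.

To pass from the fixed points to all $t$, we ask that $H(\cdot,r)$ be largest at
$s$ for every $r$. The first-order condition is
$(1-r^{-q})\phi'(s)=2(r-1)\kappa'(s)$. In view of \eqref{partials}, this is
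equation~\eqref{ode}.

\section{Example}\label{example}
Take $p=3/2$ and write $r=\rho^2$. The expression to be maximised becomes
\[
\frac{r-1}{r+1}+\frac{2(r-1)}{r^{3/2}-1}=1+\frac{2\rho^3}{(\rho^2+1)(\rho^2+\rho+1)}.
\]
The maximum is attained at the positive root $\rho=1.952\ldots$ of
$\rho^4-2\rho^2-2\rho-3=0$. Thus $C_{3/2}=1.207\ldots$, whereas the constant
of~\cite{Bu88} is $2$. The optimal growth ratio is about $3.81$, and larger caps
have no effect.

For $p=1$ we find $C_{1,R}^2=(3R+1)/(R+1)$. This increases from $2$ to
Burkholder's value $3$ as the cap is removed.

\section{Proofs of the main results}\label{proofs}
The definitions \eqref{tbar}, \eqref{phikappa} and the function $H$ in \eqref{H}
are used throughout this section.

\begin{proof}[Proof of Lemma~\ref{odelem}]
\emph{Step 1: construction.} Consider \eqref{ode} with $g(t)-t$ replaced by its
positive part. The right-hand side is continuous in $t\in[0,1]$ and locally
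Lipschitz in $g>0$, and every positive solution satisfies
\begin{equation}\label{loglip}
-j(t)\le g'(t)/g(t)\le0 .
\end{equation}
Hence there is a unique solution on $[0,1]$ with $g(t_0)=c$, and it is positive
and nonincreasing. Since $c>1$, we have $g(t)>t$ on $[0,t_0]$. Let $t_1$ be the
smaller of $t_R$ and the first zero of $g(t)-t$ (if there is one), and redefine
$g$ to be $g(t_1)$ on $[t_1,1]$. This gives (a) and (b). Inequality \eqref{loglip}
remains true for $t\ne t_1$.

\emph{Step 2: the cost of moving the tangent point.} Fix $t\in[0,t_1]$ and put
$\Delta=|t-t_0|$ and $u=\log(g(t)/c)$. Since $\ell$ is affine in its second
argument,
\begin{equation}\label{split}
\ell(g(t),\tau(t))-c^{p/2}=\kappa(t)\big[N(u)-(c-\tau(t))\big],
\end{equation}
where
\[
N(u):=\frac{\ell(g(t),c)-c^{p/2}}{\kappa(t)}=\frac cp\big(qe^u+p-2e^{qu/2}\big).
\]
We have $N(0)=0$ and, by the mean value theorem,
\[
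|N'(u)|=\frac{qc}{p}\,\big|e^u-e^{qu/2}\big|\le\frac{qc}{2}\,|u|\,e^{\max(u,0)}.
\]
By \eqref{loglip} and Lemma~\ref{aux}(a), $|u|\le\int_0^1e^{-v}\,dv<\log2$.
Therefore $N(u)\le qcu^2/2$.

The function $h(v):=e^{-2(1+q)v}$ is decreasing and dominates $j(v)^2$. Its mean
over the interval between $t$ and $t_0$ is at most its mean over $[0,t_0]$, on
whichever side of $t_0$ the point $t$ lies. The latter mean is at most
$1/(2(1+q)t_0)$. So the Cauchy--Schwarz inequality gives
$u^2\le\Delta^2/(2(1+q)t_0)$. By Lemma~\ref{aux}(c),
\begin{equation}\label{cbound}
pc\le2+q\le2(1+q).
\end{equation}
Combining these estimates, we obtain
\begin{equation}\label{cost}
N(u)\le\frac{qc\,\Delta^2}{4(1+q)t_0}\le\frac{q\,\Delta^2}{2p\,t_0}.
\end{equation}

\emph{Step 3: the gain from the curvature of $\tau$.} The function $\tau'$ is
concave, with $\tau'(0)=q/p$ and $\tau'(t_0)\ge0$. Hence
\[
\tau'(v)\ge\frac{q\,(t_0-v)}{p\,t_0},\qquad 0\le v\le t_0 .
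\]
If $t_1>t_0$, then $t_0=t^*<1$ and $\tau'(t_0)=0$. In this case concavity also
gives
\begin{equation}\label{slope}
\tau'(v)\le-\frac{q\,(v-t_0)}{p\,t_0},\qquad t_0\le v<1 .
\end{equation}
Integrating between $t$ and $t_0$, we find in either case that
$c-\tau(t)\ge q\Delta^2/(2pt_0)$. Together with \eqref{split} and \eqref{cost},
this proves (c).

\emph{Step 4: the end point.} Suppose that $t_1<t_R$. Then $g(t_1)=t_1$, and so
$t_0<t_1<1$. By \eqref{loglip},
\[
2\delta(t_1)=\tau(t_1)-g(t_1)\le c-g(t_1)\le c\int_{t_0}^{t_1}j(v)\,dv
\le c\,j(t_0)(t_1-t_0).
\]
Also $j(t_1)j(t_0)\le h(t_0)\le1/(2(1+q)t_0)$. Using \eqref{cbound} and then
\eqref{slope}, we conclude that
\[
q\,j(t_1)\delta(t_1)\le\frac{qc\,(t_1-t_0)}{4(1+q)t_0}
\le\frac{q\,(t_1-t_0)}{2p\,t_0}\le-\tau'(t_1).
\]
This is (d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pathwise}]
Let $t\in[0,1]$ and let $r\in(1,R]$ be finite. Note that $\bar t\in[0,1]$. We
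establish three properties of $g$ and then deduce the theorem:
\begin{enumerate}
\item[(i)] $\phi(1)\le c^{p/2}$;
\item[(ii)] $r^2g(\bar t)\ge g(t)$;
\item[(iii)] $H(t,r)\le c^{p/2}(r^p-1)$.
\end{enumerate}

\subsection*{Verification of (i)}
We have $g(1)=g(t_1)$ and $\tau(t_1)\ge1$. Hence
$\phi(1)\le\ell(g(t_1),\tau(t_1))\le c^{p/2}$ by Lemma~\ref{odelem}(c).

\subsection*{Verification of (ii)}
This is clear if $\bar t\le t$, because $g$ is nonincreasing. Otherwise
\eqref{loglip} and $j\le1$ give
\[
\log g(t)-\log g(\bar t)\le\bar t-t\le(1-1/r)^2\le2\log r .
\]

\subsection*{Verification of (iii)}
Let $J=j$ on $[0,t_1)$ and $J=0$ on $[t_1,1]$. From \eqref{partials} and
\eqref{ode} we obtain, for $t\neq t_1$,
\begin{equation}\label{derivs}
\phi'(t)=\frac{2\kappa(t)}{2+qJ(t)(g(t)-t)},\qquad
2\kappa'(t)=qJ(t)\phi'(t).
\end{equation}
The function $\kappa$ is positive and nondecreasing. The product $J(t)(g(t)-t)$ is
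nonnegative and nonincreasing, since on $[0,t_1)$ both factors are. Thus $\phi'$
is positive and nondecreasing, and it equals $\kappa(t_1)$ on $(t_1,1]$.

Fix $r$ and let $s=(r-1)/(r+1)\le t_R$. Then $\bar t-s=(t-s)/r^2$, so $\bar t$
lies between $t$ and $s$. Also $1-r^{-q}=q(r-1)j(s)$. The function $H(\cdot,r)$ is
continuous and piecewise $C^1$, and by \eqref{derivs},
\begin{align}
\partial_tH(t,r)&=r^{-q}\phi'(\bar t)-\phi'(t)+q(r-1)J(t)\phi'(t)\label{Ht1}\\
&=r^{-q}\big[\phi'(\bar t)-\phi'(t)\big]+q(r-1)\phi'(t)\big[J(t)-j(s)\big].\label{Ht2}
\end{align}
At the fixed point, the identity $r-1=\delta(s)(r^p-1)$ yields
\begin{equation}\label{Hs}
H(s,r)=(r^p-1)\big[\phi(s)+2\delta(s)\kappa(s)\big]=(r^p-1)\,\ell(g(s),\tau(s)).
\end{equation}

\emph{The case $s\le t_1$.} Both brackets in \eqref{Ht2} are nonnegative for $t<s$
and nonpositive for $t>s$. Hence $H(t,r)\le H(s,r)$, and (iii) follows from
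\eqref{Hs} and Lemma~\ref{odelem}(c).

\emph{The case $s>t_1$.} For $t<t_1$ both brackets in \eqref{Ht2} are again
nonnegative. For $t>t_1$ we have $J(t)=0$ and $\bar t>t_1$, so \eqref{Ht1} gives
\[
\partial_tH(t,r)=-\kappa(t_1)(1-r^{-q})=-\kappa(t_1)(r^p-1)\,q\,j(s)\delta(s)\le0 .
\]
The maximum is therefore at $t_1$. Since $g(s)=g(t_1)$, formula \eqref{Hs} shows
that
\[
\frac{H(t_1,r)}{r^p-1}=\ell(g(t_1),\tau(t_1))
+\kappa(t_1)\big[\tau(s)-\tau(t_1)+q\,j(s)\delta(s)(s-t_1)\big].
\]
Now $\tau$ is concave and $j\delta$ is nonincreasing. So the bracket is at most
\[
(s-t_1)\big[\tau'(t_1)+q\,j(t_1)\delta(t_1)\big].
\]
As $t_1<s\le t_R$, this is nonpositive by Lemma~\ref{odelem}(d). Another use of
Lemma~\ref{odelem}(c) gives (iii).

\subsection*{Conclusion}
Leading zeros of the sequence contribute nothing to \eqref{path}, so we may assume
that $f_0\ne0$. We have $0<Q_k\le z_k^2$. Since $z_i-z_{i-1}\le|d_i|$, we also
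have $Q_k\le S_k^2$. Define
\[
W_k:=S_k^2+z_k^2-|f_k|^2,\qquad U_k:=\ell(T_k,W_k)-c^{p/2}z_k^p .
\]
By (i), $U_0=z_0^p(\phi(1)-c^{p/2})\le0$. By \eqref{tangent},
$U_n\ge W_n^{p/2}-c^{p/2}z_n^p$. It is therefore enough to show that
\begin{equation}\label{onestep}
U_{k+1}\le U_k-p\,T_k^{-q/2}\langle f_k,d_{k+1}\rangle .
\end{equation}
Observe that $W_{k+1}-z_{k+1}^2+z_k^2=W_k-2\langle f_k,d_{k+1}\rangle$. Hence
\eqref{onestep} is the same as
\begin{equation}\label{onestep2}
D(W_{k+1})\le c^{p/2}(z_{k+1}^p-z_k^p),\quad\text{where}\quad
D(w):=\ell(T_{k+1},w)-\ell(T_k,w-z_{k+1}^2+z_k^2).
\end{equation}

If $z_{k+1}=z_k$, then $T_{k+1}=T_k$ and both sides vanish. Otherwise put
$r=z_{k+1}/z_k\in(1,R]$ and $t=Q_k/z_k^2$, so that $\bar t=Q_{k+1}/z_{k+1}^2$.
Property (ii) says that $T_{k+1}\ge T_k$, so the affine function $D$ is
nonincreasing. Since $|f_{k+1}|=z_{k+1}$, we have $W_{k+1}=S_{k+1}^2\ge Q_{k+1}$.
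By homogeneity,
\[
D(W_{k+1})\le D(Q_{k+1})=z_k^p\big[r^p\phi(\bar t)-\ell\big(g(t),t-2(r-1)\big)\big]
=z_k^pH(t,r).
\]
Now \eqref{onestep2} follows from (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{capped}]
The first inequality in \eqref{strong} is trivial. The vector $T_k^{-q/2}f_k$ is
$\mathcal F_k$-measurable, and its norm is at most $g(1)^{-q/2}(f_k^*)^{p-1}$. By
H\"older's inequality each term of the sum in \eqref{path} is integrable, and so
it has mean zero. Taking expectations proves the second inequality.

For sharpness, fix a finite $r\in(1,R]$ and an integer $m\ge1$. Put
$t=(r-1)/(r+1)$ and $\delta=\delta(t)\in(0,1]$, and let $e_1$ be a unit vector.
Start at $f_0=e_1$. From $r^ke_1$, with $k<m$, move to $r^{k+1}e_1$ with
probability $r^{-p}$, and otherwise fall to $r^k(1-\delta)e_1$. Stop after the
fall, or on reaching $r^me_1$. This is a martingale because
$r^{-p}(r-1)=(1-r^{-p})\delta$, and it belongs to $\M_R$. It is a discrete form of
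the classical extremal martingale for Doob's inequality~\cite{DG78}.

For $k<m$ let $A_k$ be the event that the fall is made from $r^ke_1$. Then
$\Prob(A_k)=r^{-kp}(1-r^{-p})$ and $f^*=r^k$ on $A_k$. Consequently
\begin{equation}\label{moment}
\E[(f^*)^p;A_k]=1-r^{-p},\qquad \E[(f^*)^p]=m(1-r^{-p})+1 .
\end{equation}
On $A_k$, the sum of squares just before the fall is
\[
1+(r-1)^2\sum_{i=0}^{k-1}r^{2i}=1+t(r^{2k}-1)\ge t\,r^{2k}.
\]
The final values on $A_k$ therefore satisfy
\[
S(f)^2+(f^*)^2-|f_\infty|^2\ge r^{2k}\big(t+\delta^2+1-(1-\delta)^2\big)
=\tau(t)(f^*)^2 .
\]
Let $m\to\infty$ and use \eqref{moment}. Any constant in the second inequality of
\eqref{strong} must be at least $\sqrt{\tau(t)}$. The supremum of this over $r$ is
$C_{p,R}$.

If $\dim\Hs\ge2$, choose a unit vector $e_2$ orthogonal to $e_1$. On $A_k$, let
the fall be followed by one more step
\[
\pm\, r^k\sqrt{1-(1-\delta)^2}\;e_2,
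\]
with a fair random sign. This leaves $f^*$ unchanged and makes $|f_\infty|=f^*$.
Thus $S(f)^2\ge\tau(t)(f^*)^2$ on every $A_k$, and by \eqref{moment},
\[
\E\big[S(f)^p-\Lambda(f^*)^p\big]\ge m(1-r^{-p})\big(\tau(t)^{p/2}-\Lambda\big)-\Lambda .
\]
If $\Lambda<C_{p,R}^p$, we can choose $r$ so that the right-hand side tends to
infinity with $m$. If $\Lambda\ge C_{p,R}^p$, then $V_R(\Lambda)=0$ by
\eqref{strong}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uncapped}]
We may assume that $f^*\in L^p$, and then $f\in\M_\infty$. Apply
Theorem~\ref{capped} with $R=\infty$ and let $n\to\infty$, using monotone
convergence. Sharpness is part of Theorem~\ref{capped}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{real}]
The upper bound is contained in Theorem~\ref{capped}. For the lower bound we use
the same example and replace the orthogonal step by real steps. If $p=1$, then
$\delta=1$ and the fall ends at the origin. The last step may then be taken along
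$e_1$, which proves the first assertion.

Let $p>1$ and take $t=t_0$, so that $0<\delta<1$. Fix an integer $L\ge1$ and put
$\eta=(1-\delta)/L$. After the fall on $A_k$, the martingale visits points
$r^k(1-y)$ with $y\in\{\delta,\delta+\eta,\dots,1\}$. If $y<1$, it moves to
$r^k(1-y-\eta)$ with probability $y/(y+\eta)$, and otherwise it jumps to $r^k$ and
stops. If $y=1$, it jumps to $\pm r^k$ with equal probabilities and stops. These
steps are centred and do not change $f^*$.

The last jump has size $r^k\xi_L$, where $\Prob(\xi_L\ge y\mid A_k)=\delta/y$ at
the grid points. Letting $m\to\infty$ and then $L\to\infty$, we obtain
\[
(C_{p,R}^{\R})^p\ge\E\big[Z^{p/2}\big],\qquad Z:=t_0+\delta^2+\xi^2,
\]
where $\xi\in[\delta,1]$ and $\Prob(\xi\ge y)=\delta/y$ for $y\in[\delta,1]$.
Direct integration gives $\E[\xi^2]=2\delta-\delta^2$ and
$\E[\xi^4]=\frac43\delta-\frac13\delta^4$. Hence
\[
\E[Z]=c,\qquad \operatorname{Var}(Z)=\tfrac43\,\delta(1-\delta)^3\le\tfrac9{64}.
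\]
H\"older's inequality yields $\E[Z]^{1+q/2}\le\E[Z^{p/2}]\,\E[Z^2]^{q/2}$. Since
$c\ge2/p$, it follows that
\[
C_{p,R}^{\R}\ge\sqrt c\,\Big(1+\frac{9p^2}{256}\Big)^{-q/(2p)}
\ge e^{-9pq/512}\sqrt c .
\]
Finally, $pq\le1$ and $e^{-9/512}>0.98$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{maxpr}]
If $g$ is $\Lambda$-admissible, then $\Lambda\ge\ell(g(t_0),c)\ge c^{p/2}$ by
\eqref{tangent}. When $\Lambda=c^{p/2}$ this forces $g(t_0)=c$, which determines
$g$. Conversely, the solution of Lemma~\ref{odelem} is $\Lambda$-admissible for
every $\Lambda\ge c^{p/2}$. The claim now follows from Theorem~\ref{capped}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{continuous}]
We may assume that $M^*\in L^p$, so that $M$ is a martingale. Fix $u>0$ and let
$f^{(n)}$ be the martingale obtained by sampling $M$ at the times $ku2^{-n}$,
$0\le k\le2^n$. Then $S(f^{(n)})^2\to[M]_u$ in probability
(see~\cite{Me82}), and $(f^{(n)})^*\le M^*$. Apply Theorem~\ref{uncapped} and
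Fatou's lemma, and let $u\to\infty$. The constant is sharp because a discrete-time
martingale extends to a piecewise constant c\`adl\`ag one.
\end{proof}

\appendix
\section{An auxiliary result}
\begin{proof}[Proof of Lemma~\ref{aux}]
(a) The number $j(t)$ is the mean of the decreasing function $v^{-1-q}$ over
$[1,r]$, so $j$ is decreasing. Put $x=\frac12\log r=\operatorname{artanh}t\ge t$.
Since $q\le1$ and $\sinh$ is convex on $[0,\infty)$,
\[
j(t)=e^{-(1+q)x}\,\frac{\sinh(qx)}{q\sinh x}\le e^{-(1+q)t}.
\]

(b)--(d) For $p=1$ we have $\delta\equiv1$ and all claims are immediate. Let
$1<p<2$ and consider
\[
F(t):=t\,\frac{r^p+1}{r^p-1}=t\,\frac{(1+t)^p+(1-t)^p}{(1+t)^p-(1-t)^p}
=\frac{\sum_{k\ge0}\binom p{2k}t^{2k}}{p+\sum_{k\ge1}\binom p{2k+1}t^{2k}} .
\]
Here $\binom p{2k}>0$ for $k\ge0$ and $\binom p{2k+1}<0$ for $k\ge1$, and the last
denominator is positive on $[0,1)$. Expanding its reciprocal as a geometric
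series, we get $F(t)=\sum_{k\ge0}F_kt^{2k}$ with $F_k\ge0$. Moreover $F_0=1/p$ and
$\sum_kF_k=F(1-)=1$.

Because $r-1=2t/(1-t)$, we have $\delta(t)=(F(t)-t)/(1-t)$. Therefore
\[
1-\delta(t)=\frac{1-F(t)}{1-t}=\sum_{k\ge1}F_k\,(1+t+\dots+t^{2k-1}).
\]
All coefficients of this power series are nonnegative, and the first two equal
$1-1/p$. This proves (b) and shows that
\[
\tau(t)=\frac2p+\frac qp\,t-\sum_{n\ge2}b_nt^n,\qquad b_n\ge0 .
\]
Hence $\tau$ and $\tau'$ are concave, and $\tau\le(2+q)/p$. Since $\tau(0)>1$ and
$\tau(1)=1$, concavity gives $\tau\ge1$. Finally, $\tau'(0)>0$ and
$\tau(1)<\tau(0)$. So $\tau$ is not affine and some $b_n$ is positive. Thus $\tau$
is strictly concave, and its unique maximiser lies in $(0,1)$.
\end{proof}

\end{document}
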